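\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\vp{\varphi}
\def\la{\lambda}
\def\ep{\varepsilon}
\def\nd{\noindent}
\def\Per{\mathrm{Per}}
\def\tr{\mathrm{tr}}
\def\dist{\mathrm{dist}}
\def\wt{\widetilde}

\newenvironment{demo}{\nd{\bf Proof: }}{\hfill $\diamond$ \medskip}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{defi}[prop]{Definition}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{rema}[prop]{Remark}

\begin{document}
\sloppy
\title{Energy and quasi-energy functions for Morse-Smale diffeomorphisms on simply connected manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
To a Morse-Smale diffeomorphism $f$ of a closed simply connected manifold $M^n$ we attach a polynomial $\theta_f$. For $n\geq 6$ we prove that the least number of critical points of a Morse function decreasing along the non-periodic orbits of $f$ is $|\Per(f)|+2\deg\theta_f$. In particular, $f$ has an energy function if and only if $\theta_f=0$. Every polynomial occurs. On $\mathbb S^n$, $n\geq6$, a diffeomorphism with only two non-wandering points may require arbitrarily many critical points, whereas the square of every Morse-Smale diffeomorphism has an energy function.
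\end{abstract}

\nd{\it Mathematics Subject Classification:} 37B25, 37D15, 57R52, 19D10.

\nd{\it Keywords:} Morse-Smale diffeomorphism, energy function, pseudo-isotopy, nilpotent endomorphism.

\section*{Introduction}

Let $M=M^n$ be a smooth closed connected manifold and $f:M\to M$ a {\it Morse-Smale diffeomorphism}: the non-wandering set is a finite set $\Per(f)$ of hyperbolic periodic points, and the stable and unstable manifolds meet transversally. Following D.~Pixton \cite{Pi}, a {\it Lyapunov function} for $f$ is a smooth Morse function $\vp$ which is constant on each periodic orbit and satisfies $\vp(f(x))<\vp(x)$ elsewhere. Such functions exist, and all periodic points are critical for them. When there is no other critical point, $\vp$ is an {\it energy function}.

For flows the analogous functions always exist, by S.~Smale \cite{Sm} and K.~Meyer \cite{Me}. Pixton proved that they exist for diffeomorphisms of surfaces, and found a counterexample on $\mathbb S^3$, caused by a wild separatrix. This left two questions.

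\begin{itemize}
\item Which Morse-Smale diffeomorphisms have an energy function?
\item What is the least number $\rho(f)$ of critical points of a Lyapunov function for $f$?
\end{itemize}

V.~Grines, F.~Laudenbach and O.~Pochinka studied the first question in dimension three. They obtained conditions on the embedding of the separatrices, and a criterion in terms of Heegaard splittings, for the existence of a self-indexing energy function \cite{GLP1}. They treated dynamically ordered functions in \cite{GLP3}. In \cite{GLP2} they called a function realizing $\rho(f)$ a {\it quasi-energy function} and found $\rho(f)=6$ for Pixton's example. T.~Medvedev and O.~Pochinka \cite{MP} computed $\rho$ for a sequence of diffeomorphisms of $\mathbb S^3$ along which it tends to infinity\footnote{They allow topological Morse functions, which makes their number a conjugacy invariant. Our functions are smooth, as in \cite{Pi,GLP1,GLP2,GLP3}.}. They also state, with reference to diffeomorphisms built on the Fox-Artin arc, that energy functions may fail to exist in every dimension $n>2$. We know of no earlier general criterion, and of no formula for $\rho(f)$, in a dimension greater than three.

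The aim of this paper is to answer both questions for all Morse-Smale diffeomorphisms of simply connected manifolds of dimension at least six. Nothing is assumed about periods, heteroclinic intersections or the embedding of separatrices.

Several ideas are borrowed. F.~T.~Farrell \cite{Fa} attached nilpotent endomorphisms to hypersurfaces in infinite cyclic covers. Their $K$-theory for spaces is developed in \cite{HKVWW}, and the operation of raising them to a power is studied in \cite{GKM}. We apply it to the part of an index pair which is discarded when one forms the Conley index of a map \cite{FR}. J.~Franks and M.~Shub \cite{FS} used the $K$-theory of endomorphisms for a different purpose, the existence of Morse-Smale diffeomorphisms in an isotopy class. Our construction rests on the theorem of A.~Hatcher and J.~Wagoner on pseudo-isotopies \cite{HW}, whose relation with submersions onto the circle was studied by L.~C.~Kinsey \cite{Ki}.

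\section{Formulation of the results}

From now on $M$ is simply connected. Set
$$\Lambda_f=\Z_2\oplus\bigl(H_2(M;\Z)/(f_*-1)H_2(M;\Z)\bigr).$$
In section \ref{nec} we define a polynomial without constant term,
$$\theta_f=\la_1t+\la_2t^2+\dots\in t\Lambda_f[t].$$
It can be read from any Lyapunov function and depends only on $f$. We agree that the zero polynomial has degree $0$.

\begin{theo}\label{lower}
In any dimension, every Lyapunov function for $f$ has at least $2\deg\theta_f$ non-periodic critical points.
\end{theo}

The main result is that this bound is attained.

\begin{theo}\label{main}
If $n\geq6$, then
$$\rho(f)=|\Per(f)|+2\deg\theta_f.$$
In particular, $f$ has an energy function if and only if $\theta_f=0$. If $f$ is gradient-like, the same condition is equivalent to the existence of a self-indexing energy function\footnote{The {\it index} of a periodic point is the dimension of its unstable manifold. The diffeomorphism is {\it gradient-like} if the index strictly decreases along each connecting orbit. An energy function is {\it self-indexing} if its value at each periodic point is the index, and its restrictions to the two invariant manifolds have non-degenerate extrema there \cite{GLP1}.}.
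\end{theo}

The polynomial of $f$ determines those of the iterates. In the next formula $f_*$ acts trivially on $\Z_2$.

\begin{theo}\label{iter}
If $\theta_f=\sum_j\la_jt^j$, then for every $m\geq1$
$$\theta_{f^m}=\sum_{j\geq1}(1+f_*+\dots+f_*^{m-1})\la_{mj}\,t^j.$$
\end{theo}

\begin{coro}\label{square}
If $n\geq6$ and $H_2(M;\Z)=0$, for instance if $M=\mathbb S^n$, then the square of every Morse-Smale diffeomorphism of $M$ has an energy function.
\end{coro}

As $f$ and $f^2$ have the same invariant manifolds, on these manifolds no wildness of the separatrices can by itself forbid an energy function. The obstruction nevertheless takes all its possible values.

\begin{theo}\label{real}
Let $n\geq6$ and $\theta\in t\Lambda_f[t]$. There is a Morse-Smale diffeomorphism $f'$, isotopic to $f$ and smoothly conjugate to it near the periodic set, with $\theta_{f'}=\theta$.
\end{theo}

\begin{coro}\label{ns}
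For all $n\geq6$ and $d\geq0$ there is a Morse-Smale diffeomorphism $f$ of $\mathbb S^n=\R^n\cup\{\infty\}$, topologically conjugate to $x\mapsto x/2$, with $\rho(f)=2+2d$.
\end{coro}

\section{Properties of Lyapunov functions and of nilpotent modules}

\subsection{Strict functions}

A smooth function $\vp$ is called {\it strict} if $\vp-\vp\circ f\geq c\,\dist(\cdot,\Per(f))^2$ for some $c>0$. Strict functions form a convex set.

\begin{lemm}\label{strict}
1) A periodic point $x$ is a non-degenerate critical point of any strict function. It is a non-degenerate maximum on $W^u(x)$ and a non-degenerate minimum on $W^s(x)$.

2) Every Lyapunov function is approximated by strict Lyapunov functions with the same number of critical points.
\end{lemm}
\begin{demo}
1) The function is constant on the orbit of $x$. For $y\in W^s(x)$ near $x$ we have $\vp(y)-\vp(x)\geq\vp(y)-\vp(f(y))\geq c\,\dist(x,y)^2$, and similarly on $W^u(x)$. So $d\vp(x)=0$, and the Hessian is definite with opposite signs on two complementary subspaces.

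2) The local function $q$ constructed in \cite[lemma 2.2]{GLP1}, equal to $\|v^s\|^2-\|v^u\|^2$ up to a constant in adapted coordinates, satisfies the required inequality near $\Per(f)$. Extend it to $M$ and take $\vp+\ep q$ with $\ep>0$ small.
\end{demo}

\subsection{Flags}

Let $W=M\times\R/\bigl((x,\tau+1)\sim(f(x),\tau)\bigr)$ be the mapping torus, with its projection $p:W\to\mathbb S^1=\R/\Z$. Let $R=\Sigma^\infty(\Omega M)_+$ be the spherical group ring of the loop space. It is a connective ring spectrum, and
$$\pi_0R=\Z,\qquad \pi_1R=\Omega_1^{fr}(\Omega M)=\Z_2\oplus H_2(M;\Z).$$
An $R$-module is {\it finite} if it is built from finitely many cells $\Sigma^iR$. By the Hurewicz theorem, the homology $\pi_*(\Z\otimes_RX)$ detects equivalences of finite modules, and a finite module whose homology is free and concentrated in degree $i$ is a sum of copies of $\Sigma^iR$.

Choose a loop $\nu$ of degree one in $W$ and put $t=\nu^{-1}$. The loops of non-negative degree and those of non-positive degree give twisted polynomial rings $R[\nu]$ and $R[t]$. An $R[\nu]$-module is an $R$-module $X$ with a semilinear endomorphism $\nu:f_*X\to X$. For two of them there is a fibre sequence of spectra
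\begin{equation}\label{maps}
\mathrm{map}_{R[\nu]}(X,X')\to\mathrm{map}_R(X,X')\to\mathrm{map}_R(f_*X,X'),
\end{equation}
whose last arrow is $g\mapsto g\nu-\nu g$.

Let $\mathcal N$ be the stable category of $R[\nu]$-modules which are finite over $R$ and on which $\nu$ is nilpotent. A finite $R$-module $E$ with $\nu=0$ is an object of $\mathcal N$, denoted $zE$. The functor $z$ is split by the forgetful functor. Thus the cofibre $\mathcal K$ of the map which it induces on $K$-theory spectra has fundamental group
$$\Gamma=K_1(\mathcal N)/K_1(R).$$

We use the standard additive structure of the fundamental groupoid of a $K$-theory spectrum (see \cite{MT}). An object $X$ gives a point $[X]$ of $\mathcal K$. An equivalence gives a path, so an automorphism gives an element of $\Gamma$. A cofibre sequence $X'\to X\to X''$ gives a path from $[X']+[X'']$ to $[X]$, and these paths are associative. Call {\it trivialization} of $X$ a homotopy class of paths from $0$ to $[X]$. Two trivializations differ by an element of $\Gamma$. The objects $zE$ have canonical trivializations, compatible with cofibre sequences of $R$-modules.

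\begin{defi}
A flag on $X$ is a sequence $0=X_0\to X_1\to\dots\to X_m=X$ together with equivalences $X_i/X_{i-1}\simeq zE_i$. It determines a trivialization of $X$. When $X\simeq0$, this is an element of $\Gamma$, the class of the flag.
\end{defi}

The following three rules will be used.

\begin{itemize}
\item[(F1)] The trivialization does not change if a step $zE$ is refined by a filtration of the $R$-module $E$.
\item[(F2)] Let $X'$ be the push-out of $X_1\leftarrow X\to X_2$, and let $X_1/X$ and $X_2/X$ carry flags. Then the flags on $X'/X$ passing through $X_1$ and through $X_2$ give the same trivialization.
\item[(F3)] A flag on $Y$, followed by its suspension, gives through $0\to Y\to0$ a flag of class zero.
\end{itemize}

Rule (F1) holds by the definition of $\mathcal K$. The two flags in (F2) differ by transpositions of consecutive steps forming a direct sum $zE\oplus zE'$, and both orders refine $z(E\oplus E')$. For (F3), apply (F2) to the squares formed by the quotients $Y_b/Y_a$ of the flag. This reduces it to a succession of flags $0\to zE\to0$, to which (F1) applies.

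\subsection{The trace and its degree}

By Waldhausen \cite[proposition 1.2]{Wa}, the fibre of $K(R[t])\to K(\Z[t])$ is simply connected and its second homotopy group is $HH_0(\Z[t];\pi_1R[t])$. A loop in $GL_r(R[t])$ at the identity, that is, a matrix with entries in $\pi_1R[t]$, represents its trace\footnote{The proof is the same for simplicial rings and for connective ring spectra $T$. The first relative homotopy group of $BGL(T)^+\to BGL(\pi_0T)^+$ is the first relative homology group $H_0(GL(\pi_0T);M(\pi_1T))$, which the trace identifies with $HH_0(\pi_0T;\pi_1T)$.}. Commutation with $t$ acts on $\pi_1R$ by $f_*^{\pm1}$, so this group is $\pi_1R\oplus t\Lambda_f[t]$. Since $R$ is a retract of $R[t]$ and $K(\Z)\simeq K(\Z[t])$, we get
$$K_2(R[t])/K_2(R)=t\Lambda_f[t].$$
The exact functor $X\mapsto R[t]\otimes_RX$ on $\mathcal N$ has the natural automorphism $1-t\nu$, which is the identity on the objects $zE$. It induces a map $K_1(\mathcal N)\to K_2(R[t])$, and hence a homomorphism
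$$\Theta:\Gamma\to t\Lambda_f[t].$$

Call $X\in\mathcal N$ {\it free of rank $r$} if it is $R^r$ as an $R$-module. Then $\nu$ acts on $\pi_0X$ by a nilpotent matrix $A\in M_r(\Z)$. If $X$ and $X'$ are free, (\ref{maps}) shows that each $\Z[\nu]$-linear map $\pi_0X\to\pi_0X'$ lifts to a map $X\to X'$. Two lifts differ by the boundary $\widehat B$ of some $B\in\mathrm{Hom}(\pi_0X,\pi_1X')$.

For $B\in M_r(\pi_1R)$, let $\langle A,B\rangle\in\Gamma$ be the class of the automorphism $1+\widehat B$ of $X$. This automorphism is the monodromy of the loop of endomorphisms, based at $\nu$, of class $\pm B$. The corresponding loop $1-t\nu$, translated to the identity, has class $\mp tB(1-tA)^{-1}$. Fixing the sign of $\Theta$ suitably, we obtain
\begin{equation}\label{trace}
\Theta\langle A,B\rangle=\sum_{j=1}^{r}\tr(BA^{j-1})\,t^j.
\end{equation}
Let $\Gamma_r$ be the subgroup generated by the classes $\langle A,B\rangle$ of size at most $r$. By (\ref{trace}), $\Theta(\Gamma_r)$ consists of polynomials of degree at most $r$.

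\begin{lemm}\label{free}
A free object $X$ of rank $r$ has a complete flag, that is, one with $r$ steps $zR$. The trivializations given by two complete flags differ by an element of $\Gamma_r$.
\end{lemm}
\begin{demo}
A complete flag consists of a map $i:zR\to X$, sending $1$ to a primitive vector $v\in\ker A$, and of a complete flag on the cofibre, which is free of rank $r-1$. By induction such flags exist, and the trivialization modulo $\Gamma_{r-1}$ depends only on $i$.

As $v$ is primitive, every element of $\pi_1X$ has the form $Bv$. So any other map with the same $v$ is $(1+\widehat B)i$, and modulo $\Gamma_r$ the trivialization depends only on $v$.

Finally, lift the inclusion of the direct summand $\ker A$ to a map $zR^l\to X$, and fix a complete flag on its cofibre. Every $v$ is the first vector of a basis of $\ker A$. By (F1), all these bases give the same trivialization of $zR^l$, and hence of $X$.
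\end{demo}

\begin{prop}\label{degree}
The class of a flag on $0$ with $m$ steps, each of the form $\Sigma^izR$, belongs to $\Gamma_{m/2}$.
\end{prop}
\begin{demo}
By (\ref{maps}), $[zR,\Sigma^lzR]=0$ for $l\geq2$. So if a step $\Sigma^izR$ is followed by a step of smaller dimension, the extension splits, and (F2) allows us to exchange them. We may therefore assume that the dimensions do not decrease.

Let $Y_i$ be the term reached after the steps of dimension at most $i$. As an $R$-module, $Y_i$ has cells of dimension at most $i$, and $\Sigma Y_i=0/Y_i$ has cells of dimension greater than $i$. Its homology is thus free and concentrated in degree $i$, and $\Sigma^{-i}Y_i$ is free of some rank $b_i$. Put $C_i=Y_i/Y_{i-1}$. The cofibre sequence
\begin{equation}\label{rot}
Y_i\to C_i\to\Sigma Y_{i-1}
\end{equation}
shows that $\Sigma^{-i}C_i$ has rank $b_i+b_{i-1}$. Hence $m=2\sum b_i$, and each of these ranks is at most $m/2$.

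Choose on each $Y_i$ the suspension of a complete flag, with trivialization $y_i$. Through (\ref{rot}) we get a new flag on $C_i$, with trivialization $c_i=y_i+\Sigma y_{i-1}$. Suspension acts on $\Gamma$ by $-1$. So by lemma \ref{free}, using the new flags on the $C_i$ changes the total class by an element of $\Gamma_{m/2}$.

It remains to see that the new class is zero. The object $C_i$ is the push-out of $Y_i\leftarrow Y_{i-1}\to0$. Rules (F2) and (F3) give the following equalities of trivializations of $C_i$:
$$(y_{i-1}+c_i)+\Sigma y_{i-1}=(y_{i-1}+\Sigma y_{i-1})+c_i=c_i=y_i+\Sigma y_{i-1}.$$
Thus $y_{i-1}+c_i=y_i$. By induction the new flag induces $y_i$ on each $Y_i$. For large $i$, this is the trivialization of $0$ given by the empty flag.
\end{demo}

\section{Necessary conditions: the polynomial $\theta_f$}\label{nec}

Let $P$ be a space over $M$ with a self-map covering $f$. The suspension spectrum of the homotopy fibre of $P\to M$, with a base point added, is an $R[\nu]$-module $C(P)$. For a pair put $C(Q,P)=C(Q)/C(P)$. This construction satisfies excision, an $i$-cell contributes a cell $\Sigma^iR$, and the homology of $C(Q,P)$ is $H_*(Q,P;\Z)$.

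A {\it trapping set} is a closed submanifold $P$ of codimension zero, with compact boundary, such that $f(P)\subset \mathrm{int}\,P$. A pair $P\subset Q$ of trapping sets is {\it null} if $f(Q)\subset\mathrm{int}\,P$. In this case $\nu$ factors through $C(P,P)=0$, which identifies $C(Q,P)$ with an object $zE$. The identification is natural for inclusions of null pairs. The pair is {\it invertible} if $\nu$ is an equivalence on $C(Q,P)$.

For an $R[\nu]$-module $X$, let $X^{nil}$ be the fibre of $X\to X[\nu^{-1}]$. This functor is exact, is the identity on $\mathcal N$, and vanishes when $\nu$ is invertible. In particular $C(M)^{nil}=0$.

Let $\vp$ be a strict function. Call it {\it separated} if no level contains both a periodic point and a non-periodic critical point. Suppose this holds, and put $M_c=\{\vp\leq c\}$. If $c\in\vp(\Per(f))$ and $\ep$ is small, then $H_*(M_{c+\ep},M_{c-\ep})$ has a basis of local unstable discs, which $f$ permutes up to sign. So this pair is invertible. Outside these slabs $\vp-\vp\circ f$ has a positive lower bound, so thin slabs between regular values are null. We obtain sublevel sets
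$$\emptyset=P_0\subset P_1\subset\dots\subset P_m=M$$
in which every step is null or invertible. The modules $C(P_i)^{nil}$ form a flag on $0$.

\begin{lemm}\label{inv}
The class $[f]\in\Gamma$ of this flag depends only on $f$.
\end{lemm}
\begin{demo}
Slabs without critical points contribute nothing, and subdividing a null slab is an instance of (F1). So the class does not depend on the chosen regular values. A small change of $\vp$ moves the $P_i$ by an isotopy which preserves the type of each step. The class is therefore constant along paths of separated functions.

Join two separated functions by a segment. By lemma \ref{strict}, a fixed neighbourhood of $\Per(f)$ contains no other critical point along the segment. After a small perturbation away from $\Per(f)$, the functions are separated except at finitely many moments. At each of these a non-degenerate non-periodic critical point $x$, of index $i$ say, lies on a periodic level $c$.

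Near such a moment take $P=M_{c-\ep}$ and $Q=M_{c+\ep}$, with $\ep$ so small that the descending disc $D$ of $x$ above $P$ satisfies $f(D)\subset\mathrm{int}\,P$. Then $C(P\cup D,P)=\Sigma^izR$, and $\nu$ is invertible on $C(Q,P\cup D)$. We get an equivalence $\Sigma^izR\simeq C(Q,P)^{nil}$ which varies continuously through the given moment. On either side of that moment, the thin null slab containing $x$ is identified with $\Sigma^izR$ by the same disc, by naturality for null pairs. So on both sides the flag on $C(Q,P)^{nil}$ is given by this equivalence, and the class does not jump.
\end{demo}

\begin{defi}
We set $\theta_f=\Theta[f]$.
\end{defi}

\begin{rema}\label{rel}{\rm
Let $P\subset Q$ be trapping sets in any manifold over $M$ with a diffeomorphism covering $f$. Suppose that the region between them is compact and is divided into null steps. The resulting trivialization of $C(Q,P)$ does not depend on the division. Indeed, each division comes from a function on the region which is constant on its two boundaries and decreases under $f$. These functions form a convex set, and the first paragraph of the proof applies.}
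\end{rema}

\nd{\bf Proof of theorem \ref{lower}:}
Take a Lyapunov function with $m$ non-periodic critical points. By lemma \ref{strict} and a further small perturbation, we may assume that it is strict and separated. Its flag can be refined so as to have one step $\Sigma^izR$ for each non-periodic critical point. Proposition \ref{degree} gives $[f]\in\Gamma_{m/2}$, whence $\deg\theta_f\leq m/2$.\hfill$\diamond$\medskip

\nd{\bf Proof of theorem \ref{iter}:}
A strict function for $f$ is strict for $f^m$, and null or invertible pairs remain so. Hence the functor $(X,\nu)\mapsto(X,\nu^m)$ takes $[f]$ to $[f^m]$. We have just seen that $[f]$ is a combination of classes $\langle A,B\rangle$. The functor takes such a class to $\langle A^m,B_m\rangle$, where $B_m=\sum_{i=0}^{m-1}A^if_*^i(B)A^{m-1-i}$. Since
$$\tr\bigl(B_mA^{m(j-1)}\bigr)=\sum_{i=0}^{m-1}f_*^i\,\tr\bigl(BA^{mj-1}\bigr),$$
the formula follows from (\ref{trace}).\hfill$\diamond$\medskip

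When $\Lambda_f=\Z_2$ this gives $\theta_{f^2}=0$, so corollary \ref{square} will follow from theorem \ref{main}.

\section{Construction of a quasi-energy function}

In this section $n\geq6$, $k=\lfloor n/2\rfloor$ and $I=[0,1]$. We first build energy functions near an attractor and near its dual repeller. Their boundaries give two fibrations of the orbit space over the circle. We then join one boundary to the other with the least possible number of handles.

\subsection{Auxiliary lemmas}

A {\it pseudo-isotopy} of $V$ is a diffeomorphism $G$ of $V\times I$ equal to the identity on $V\times0\cup\partial V\times I$. Its {\it top} $G_1$ is the induced diffeomorphism of $V\times1$. Besides the $h$-cobordism theorem we use four classical results.

\begin{itemize}
\item[(C)] Pseudo-isotopies of a closed simply connected manifold of dimension at least five are isotopic to the identity \cite{Ce}.

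\item[(H)] Let $N\subset V$ be a tubular neighbourhood of a closed submanifold of codimension at least three. Every pseudo-isotopy of $V$ is isotopic to one which is the identity on $N\times I$ \cite{Hu}.

\item[(BL)] Let $U$ be compact and connected, of dimension at least six, with finitely generated homotopy groups. A map $U\to\mathbb S^1$ which induces an isomorphism on $\pi_1$ and is a fibration on $\partial U$ is homotopic to a fibration, relative to $\partial U$ \cite{BL,Fa}.
\end{itemize}

For the fourth, let $V$ be a compact connected $n$-manifold whose fundamental group is infinite cyclic, with generator $T$. An {\it eye} is a path of functions on $V\times I$, with gradient fields, which starts at the projection and in which one pair of critical points of indices $k,k+1$ is born and later cancelled. The last function defines a pseudo-isotopy, whose top is the holonomy of the last gradient from $V\times1$ to $V\times0$. During the life of the pair, the intersection of the descending and ascending spheres in an intermediate level traces out an arc and some framed circles. The circles define the {\it invariant} of the eye,
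$$\sum\la_jT^j\in\Omega_1^{fr}(\Omega V)=(\Z_2\oplus\pi_2V)[T^{\pm1}],$$
whose constant term is disregarded. Since $Wh_2(\Z)=0$, the results of \cite{HW} give the following statement (see also \cite[section 1]{Ig}).

\begin{itemize}
\item[(HW)] Every invariant is realized by an eye. Sending the invariant of an eye to its pseudo-isotopy is a well-defined homomorphism onto the group of isotopy classes of pseudo-isotopies. It factors through the coinvariants of the action of $T$ on the coefficients. Turning pseudo-isotopies upside down exchanges the images of the parts $j>0$ and $j<0$.
\end{itemize}

\begin{lemm}\label{fib}
Let $V$ be closed and connected, of dimension at least six. Let $a_0,a_1:V\to\mathbb S^1$ be homotopic fibrations which induce an isomorphism on $\pi_1$. Then $a_1=a_0\circ G_1$ for some pseudo-isotopy $G$. For either choice of $T$, one can take $G$ in the class of an eye whose invariant involves only positive powers of $T$.
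\end{lemm}
\begin{demo}
Write $a_1=a_0+h$ with $h$ real-valued. For a large integer $K$, the map $b(x,s)=a_0(x)+s(h(x)+K)$ is a submersion on $V\times I$ and on its boundary, hence a fibration. Its fibre is an $h$-cobordism between the fibres $F_0$ and $F_1$ of $a_0$ and $a_1$, since all three have the homotopy type of the universal cover. So it is $F_0\times I$. By (C), the monodromy is isotopic, relative to $F_0\times0$, to the product of the monodromy of $a_0$ and the identity. This gives $G$ with $b=a_0\circ\mathrm{pr}_V\circ G$.

By (HW), $G=G_+G_-$, where the two factors come from the positive and the negative part. Turned upside down, $G_-$ comes from the positive part, and its top is inverted. Replace $G_-$ by the inverse of this new pseudo-isotopy.
\end{demo}

\subsection{Energy functions near the attractor and the repeller}\label{halves}

Let $\mathcal A$ be the union of the unstable manifolds of the periodic points of index at most $3$, and $\mathcal R$ the union of the stable manifolds of the other periodic points. Let $\zeta=\partial/\partial\tau$ be the suspension field on $W$, and $\gamma$ the union of its closed orbits.

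By transversality, the closed orbits can be ordered by non-decreasing index in such a way that connecting orbits go downwards. There is a Morse-Bott function $\Phi:W\to\R$ with critical set $\gamma$, with critical values in this order, and with
$$\zeta\Phi\leq-\mathrm{const}\cdot\dist(\cdot,\gamma)^2$$
(compare \cite{Me}). To obtain it, take for each attractor-repeller pair of the ordering a function which is $0$ near the attractor, is $1$ near the repeller, does not increase along the flow, and decreases strictly on a large compact set between them. Add these functions and a small multiple of a local function $\|v^s\|^2-\|v^u\|^2$. If $f$ is gradient-like we use only the pairs determined by the index, and then $\Phi$ equals the index on $\gamma$.

Let $c$ be a regular value separating the indices $\leq3$ from the indices $\geq4$. Put
$$V=\Phi^{-1}(c),\qquad W^-=\{\Phi\leq c\},\qquad W^+=\{\Phi\geq c\}.$$
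The flow identifies $V$ with the orbit space of $f$ on $\wt V=M\setminus(\mathcal A\cup\mathcal R)$. Crossing a critical circle of index $u$ adds cells of dimension at least $u$ upwards, and at least $n-u$ downwards. So $V$ is connected, $\pi_1V=\pi_1W=\Z$, and $\pi_2V\to\pi_2W=H_2(M;\Z)$ is onto. The last map is bijective if $n\geq7$.

A fibration of a regular level of $\Phi$ over $\mathbb S^1$ is said to {\it extend downwards} if it is the restriction of a map $a=p+h$, defined on the sublevel set, such that:
\begin{itemize}
\item[-] the real function $h$ is locally constant near $\gamma$;
\item[-] $da$ and $d\Phi$ are linearly independent outside $\gamma$.
\end{itemize}
Extension {\it upwards} is defined in the same way. Both properties are invariant under isotopy of the fibration, since an isotopy can be inserted in a collar.

\begin{lemm}\label{ext}
The manifold $V$ has a fibration $a^-$ which extends downwards and a fibration $a^+$ which extends upwards.
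\end{lemm}
\begin{demo}
We climb through the critical values of $\Phi$ on $W^-$, or of $-\Phi$ on $W^+$. In both cases the indices $u$ which we meet do not decrease and are at most $n-3$.

Near the critical circles use Morse coordinates along the fibres of $p$, and a gradient tangent to these fibres. Let $V_-$ be a level just below a critical value, with the fibration $a=p+h$ already obtained. The descending manifolds meet $V_-$ in a closed $u$-manifold $L$, fibred by $p$ in spheres $\mathbb S^{u-1}$. The round handles are attached along a tubular neighbourhood $N$ of $L$, whose normal discs lie in fibres of $p$.

It suffices to change $a$ by an isotopy so that $h$ becomes constant near the attaching region of each round handle. We then extend $h$ by this constant over the handle, and extend $a$ along the gradient lines elsewhere. If $u=0$ there is nothing to arrange.

{\it Case $u=1,2$.} Move each point $x\in L$ for the time $-h(x)$ along a vector field $v$ with $da(v)=1$. We obtain a map $i:L\to V_-$ with $a\circ i=p$. By general position in the fibres of $a$, we make $i$ an embedding with the same property. As $2u+1<n$, the homotopy from the inclusion to $i$ can be perturbed to an isotopy. Extend it to $V_-$ and pull $a$ back. Now $h=0$ on $L$. Since $a|_L$ is a submersion, $L$ has a tubular neighbourhood whose discs lie in fibres of $a$. By uniqueness of tubular neighbourhoods, a further isotopy gives $h=0$ near $N$.

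{\it Case $u\geq3$.} The count of cells shows that $V_-$ is connected and $\pi_1V_-=\Z$. The same holds for $U=V_-\setminus\mathrm{int}\,N$, since $L$ has codimension at least three. The infinite cyclic covers of $V_-$ and of $L$ have finitely generated homology. By the Thom isomorphism so has the universal cover of $U$, and the groups $\pi_iU$ are finitely generated. By (BL) there is a fibration $a'$ of $V_-$, homotopic to $p$ and equal to $p$ near $N$. Lemma \ref{fib} gives $a=a'\circ G_1$. By (H), $a$ is isotopic to a fibration equal to $p$ near $N$. Then $h$ is locally constant there, and each attaching region is connected.
\end{demo}

The next lemma is needed only for $n=6$.

\begin{lemm}\label{six}
Let $G$ come from an eye whose coefficients lie in the kernel of $\pi_2V\to\pi_2W$. If $a$ extends downwards, then so does $a\circ G_1$.
\end{lemm}
\begin{demo}
We have $\pi_2W=\pi_2W^-$. We prove the statement for every regular level above the circles of index $\leq2$ and not above $c$, with $W$ replaced by the sublevel set. Below the first circle of index $3$ the kernel is zero, and $G$ is isotopic to the identity.

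Let $V_\mp$ be the levels below and above a critical value of index $3$, let $W_\mp$ be the sublevel sets, and let $U$ be the common part of the two levels. The groups $\pi_2V_+$ and $\pi_2W_+$ are the quotients of $\pi_2U$ and $\pi_2W_-$ by the submodules generated by parallel copies of the attaching $2$-spheres. So each element of $\ker(\pi_2V_+\to\pi_2W_+)$ comes from $\ker(\pi_2U\to\pi_2W_-)$. By (HW) we may assume that $G$ comes from an eye in $U$ with coefficients in the latter kernel. It can then be regarded as a pseudo-isotopy of $V_-$ too.

Take the levels close to the critical value. Up to isotopy, $a$ is obtained from a fibration $a_-$ of $V_-$, standard near $N$, by the extension used in lemma \ref{ext}. By induction $a_-\circ G_1$ extends downwards. It is still standard near $N$, and its continuation to $V_+$ is $a\circ G_1$.
\end{demo}

A fibration $a$ of $V$ homotopic to $p$ lifts to a function $\wt a:\wt V\to\R$ with $\wt a\circ f=\wt a-1$.

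\begin{lemm}\label{energy}
If $a$ extends downwards, then the trapping set $\mathcal A\cup\{\wt a\leq0\}$ carries a strict function whose only critical points are the periodic ones. It has the boundary as its regular top level, and its critical values are those of $\Phi$. If $a$ extends upwards, the symmetric statement holds for $\mathcal R\cup\{\wt a\geq0\}$. Any lift $\wt a$ may be used.
\end{lemm}
\begin{demo}
On the part of $M\times\R$ which covers $W^-$, put $b=\tau+h-K(\Phi-c)$. The support of $dh$ is compact and misses $\gamma$, so $\zeta b>0$ for large $K$. Moreover $db$ and $d\Phi$ are independent outside $\gamma$.

If $x\in\mathcal A$, then $b$ increases from $-\infty$ to $+\infty$ on the line $x\times\R$. If $x\in\wt V$, it increases from $\wt a(x)$ to $+\infty$ on a half-line. So $b^{-1}(0)$ is a graph over $\mathcal A\cup\{\wt a\leq0\}$. Let $\vp$ be the restriction of $\Phi$ to this graph. By independence of the differentials, $\vp$ has no non-periodic critical point. The number $\vp(f(x))$ is the value of $\Phi$ at the point of $x\times\R$ where $b=1$. The inequality for $\zeta\Phi$ now shows that $\vp$ is strict.
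\end{demo}

\subsection{Passing from one fibre to another}

For $\la=\sum_{j=1}^d\la_jT^j$ with $\la_j\in\Z_2\oplus\pi_2V$, let $\bar\la\in t\Lambda_f[t]$ be its image, with $T$ replaced by $t$. The generator $T$ will be fixed in the proof below, independently of $\la$.

\begin{prop}\label{finger}
Let $a$ be a fibration of $V$ homotopic to $p$, and let $d\geq1$. There are an eye with invariant $\la$ and top $H$, and trapping sets
$$\{\wt a\leq0\}=Q_0\subset Q_1\subset\dots\subset Q_{2d}=\wt H(Q_0)$$
in $\wt V$, where $\wt H$ is a lift of $H$, such that:

1) each step is null and consists in attaching one handle;

2) the module $C(Q_{2d},Q_0)$ is zero, and $\Theta$ sends the class of the resulting flag to $\pm\bar\la$.
\end{prop}
\begin{demo}
{\it Step 1: an isotopy of the descending sphere.} Put $F=a^{-1}(0)$. In a ball of $V\times I$ disjoint from $F\times I$, create a pair of critical points of indices $k,k+1$. An intermediate level is $V'=V\#(\mathbb S^k\times\mathbb S^{n-k})$. It contains $F$ and, away from $F$, the descending $k$-sphere $S$ and the ascending $(n-k)$-sphere $S^*$, which meet in one point. We regard $\wt V\times I$ and its subsets as spaces over $M$. In $\wt V'$, let $P$ be the lower side of the lift $\wt a=0$ of $F$. Let $\wt S,\wt S^*$ be the lifts lying in $P\setminus f(P)$.

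Push a thin finger out of $S$ along an embedded arc which misses $S^*$ and crosses $F$ exactly $d$ times, always in the direction of increasing $a$. For $j=1,\dots,d$, the piece of the finger which follows the $j$-th crossing lies in the simply connected manifold $V'\setminus F$. Move this piece there so that it meets $S^*$ along framed circles of total class $\la_j$ and ends up disjoint from $S^*$.

This is the usual realization procedure of \cite{HW}, and two moves suffice for it. For the first, bring a disc of the finger into a chart $\R^k\times\R^{n-k}$ where $S^*=0\times\R^{n-k}$, as the graph of a non-zero constant map $D^k\to\R^k$, with $D^k\subset\R^{n-k}$. Deform this map, relative to the boundary, into a map to $\R^k\setminus0$ representing the Hopf class of $\pi_k(\mathbb S^{k-1})$. This gives the generator of $\Z_2$. For the second, create two intersection points with $S^*$ and remove them by a Whitney disc which differs from the obvious one by a given element of $\pi_2$. This gives that element, up to sign and modulo $\Z_2$. Both spheres have codimension at least three, so the arcs and discs used can be embedded with interiors disjoint from them. The moves extend to an ambient isotopy supported in $V'\setminus F$.

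Let $S_s$, $s\in I$, be the whole isotopy of $S=S_0$. The circles of class $\la_j$ are the intersections of $\wt S_s$ with $f^{-j}\wt S^*$. We name the generator $T$ so that they carry the group element $T^j$.

\medskip
{\it Step 2: the handles.} For $0\leq i<d$, the set $D_i=f^i\wt S_1\setminus\mathrm{int}\,P$ is a $k$-disc, while $f^d\wt S_s\subset\mathrm{int}\,P$ for all $s$. Together with a disc of $\partial P$, the disc $D_i$ bounds a $(k+1)$-disc $\Delta_i$, which is a part of the solid finger. The $\Delta_i$ are pairwise disjoint. With $D_d=\Delta_d=\emptyset$, we have
$$f(D_i)\subset P\cup D_{i+1},\qquad f(\Delta_i)\subset P\cup\Delta_{i+1}.$$
Add to $P$ regular neighbourhoods of $D_{d-1},\dots,D_0$, one after the other, and call the result $P'$. Then add regular neighbourhoods of $\Delta_{d-1},\dots,\Delta_0$, and call the result $P''$. At each step add also a thin collar. If every neighbourhood is thin enough compared with the earlier ones, all steps are null. The first $d$ steps are $k$-handles, and they miss the translates of $\wt S^*$. The last $d$ steps are $(k+1)$-handles, and they miss the translates of $\wt S_1$.

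Undo the moves made in $V'\setminus F$, which preserve $P$, and retract the finger together with these neighbourhoods. This shows two things. First, $P''$ is reached from $P$ by an increasing isotopy of trapping sets. Secondly, $S_s$ extends to an ambient isotopy $g_s$ of $V'$ whose lift satisfies
$$\wt g_1(P)=P'',\qquad \wt g_s(P)\supset P\quad\mbox{for all }s.$$

Insert the isotopy $g_s$ into the gradient in a collar just above $V'$. The descending sphere in $V'$ becomes $S_1$, and $F\times1$ descends onto $g_1(F)$. Since $S_1$ meets $S^*$ transversally in one point, the critical points can be cancelled, the gradient being changed only near the connecting trajectory \cite[theorem 5.4]{Mi}. This completes an eye with invariant $\la$. Let $H$ be its top.

Before the cancellation, the sets from $P$ to $P'$ can be carried down the gradient to $\wt V\times0$, and the sets from $P'$ to $P''$ up to $\wt V\times1$, by carrying their boundaries. We mark the images by the subscripts $b$ and $t$. The trajectories through $\partial P'$ form a wall which the cancellation does not touch, so $\wt H(P'_t)=P'_b$. Also $P_b$ and $P''_t$ are both copies of $Q_0$. The chain
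$$Q_0=P_b\subset\dots\subset P'_b=\wt H(P'_t)\subset\dots\subset\wt H(P''_t)$$
satisfies 1).

\medskip
{\it Step 3: comparison of two flags.} Put $Y=C(P',P)$ and $Y'=\Sigma^{-1}C(P'',P')$. Let $\partial:Y'\to C(P')$ be the connecting map and $q:C(P')\to Y$ the quotient map. The gradient identifies the two halves of the chain in $\wt V$, with their flags, with the two halves of the chain in $\wt V'$. The chains differ only by their connecting maps $Y'\to Y$.

In $\wt V'$ the connecting map is $q\partial$. The increasing isotopy from $P$ to $P''$ shows that it is an equivalence and, by remark \ref{rel}, that the flag has class zero. Use $q\partial$ to identify $Y'$ with $Y$. The connecting map of the chain in $\wt V$ is then an endomorphism $\delta$ of $Y$. We shall see that it is an automorphism. The class to be computed is thus $\pm[\delta]\in\Gamma$.

Let $Z\subset\wt V\times I$ be the region bounded by the wall and containing $P'$, and let $Z^-$ be its part below $\wt V'$. Let $E=\Sigma^kR[\nu]$ be the free $R[\nu]$-module on a $k$-cell. The space $Z^-$ is obtained from $P'_b$ by attaching one $k$-cell for each of the spheres $f^i\wt S^*$, $i\geq0$. The space $Z$ is obtained from $Z^-$ by attaching $(k+1)$-cells along the spheres $f^i\wt S_1$, $i\geq0$. So there are cofibre sequences
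$$C(P'_b)\to C(Z^-)\stackrel{\beta}{\to}E,\qquad E\stackrel{\alpha}{\to}C(Z^-)\to C(Z).$$
The map $\alpha$ factors through $C(P')$. On $C(P')$, the map $\beta$ is the Pontryagin-Thom collapse along the spheres $f^i\wt S^*$. As $S_1\cap S^*$ is one point, we may take $\beta\alpha=1$. Hence the composite
$$C(Z^-)\to C(Z)\simeq C(P'_b)\to C(Z^-)$$
is the projection $1-\alpha\beta$. After the cancellation $Z$ is a product, so $\wt H$ induces the equivalence $C(P'_t)\simeq C(Z)\simeq C(P'_b)$ given by the inclusions. Finally, $q$ extends to $C(Z^-)$ by collapsing the part lying under $P$, and on $C(P'_b)$ this extension is the quotient by $C(P_b)$. Therefore
\begin{equation}\label{delta}
\delta=q(1-\alpha\beta)\partial=1-(q\alpha)(\beta\partial).
\end{equation}

\medskip
{\it Step 4: the computation.} The map $e=q\alpha$ and the inclusion $f^d\wt S_1\subset P$ present $Y$ as the cofibre of $\nu^d:E\to E$, as one sees on homology, where the discs $D_i$ form a basis. Since $\nu^d$ is injective on $\Z[\nu]$, the homotopy classes of maps $Y\to E$ form the group $(\pi_1R)[\nu]/\nu^d$. We determine the class of $\beta\partial$.

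The map $\partial$ is the fibre of $C(P')\to C(P'')$, hence of the map $r:C(P')\to C(P)$ induced by $\wt g_1^{-1}$. The isotopy $\wt g_s^{-1}$ is a homotopy from the identity of $C(P)$ to the restriction of $r$. So $\partial$ is induced on $Y=C(P')/C(P)$ by $1-r$ and this homotopy.

On the generating cell of $Y$, the map $\beta(1-r)$ is the difference of the collapses of $\wt S_1$ and $\wt S_0$, which is $1-1$. On the relation $\nu^d$, the null-homotopy is the collapse of the path $f^d\wt g_s^{-1}\wt S_1$. Inside $P$ this path is homotopic, with fixed ends, to the reverse of the path $f^d\wt S_s$, through the family $f^d\wt g_s^{-1}\wt S_u$, $s\leq u$. By the Pontryagin-Thom construction, $\pm\beta\partial$ is thus the framed bordism class of the intersection of the family $f^d\wt S_s$ with the spheres $f^i\wt S^*$, $0\leq i<d$. The arc of intersection lies on $f^d\wt S^*$ and does not count. So
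$$\beta\partial=\pm\sum_{j=1}^d\la_j\nu^{d-j},$$
where the coefficients are read in $\pi_1R$, up to powers of $f_*$.

In the basis $e,\nu e,\dots,\nu^{d-1}e$ of $\Sigma^{-k}Y$, the matrix $A$ of $\nu$ is the shift. Formula (\ref{delta}) now reads $\delta=1\pm\widehat B$, where $B$ sends $\nu^{d-1}e$ to $\sum_j\la_j\nu^{d-j}e$ and kills the other basis vectors. In particular $\delta$ is an automorphism. The matrix $BA^{j-1}$ kills every basis vector except $\nu^{d-j}e$, and its trace is $\la_j$. By (\ref{trace}), $\Theta[\delta]=\pm\bar\la$.
\end{demo}

\subsection{Proof of theorem \ref{main}}

\begin{lemm}\label{glue}
Let $a^-$ extend downwards and $a^+$ extend upwards. Suppose that $a^+$ is isotopic to $a^-\circ H^{-1}$, where $H$ is the top of an eye with invariant $\la=\sum_{j=1}^d\la_jT^j$. Then $f$ has a strict Lyapunov function with exactly $2d$ non-periodic critical points, and $\theta_f=\pm\bar\la$.
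\end{lemm}
\begin{demo}
By (HW) we may assume that $H$ is given by proposition \ref{finger} applied to $a^-$, or is the identity if $d=0$. We define the function on four successive regions.

On $\mathcal A\cup Q_0$ use lemma \ref{energy}. Between $Q_{i-1}$ and $Q_i$ take a Morse function with one critical point, constant on both boundaries. The Lyapunov inequality is automatic there, because the step is null.

Next, let $a_s$ be a path of fibrations from $a^-\circ H^{-1}$ to $a^+$, lifted so that $Q_{2d}=\{\wt a_0\leq0\}$. For large $K$ the trapping sets $\{\wt a_s\leq Ks\}$ increase with positive speed. Their boundaries are the levels of a function without critical points which decreases under $f$. On the remaining set $\mathcal R\cup\{\wt a_1\geq K\}$ use lemma \ref{energy} again.

Rescale the values so that the two middle regions take values close to $c$, and smooth the function along the regular levels where the pieces meet. This creates no critical point. It preserves the Lyapunov inequality, which is $C^0$-open away from $\Per(f)$.

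In the flag of this function, the first and the last region contribute only invertible or zero steps, and the third only zero steps. So $[f]$ is the class of the flag of proposition \ref{finger}.
\end{demo}

Take $a^\pm$ from lemma \ref{ext}. By lemma \ref{fib}, $a^-=a^+\circ G_1$, where $G$ is in the class of an eye whose invariant $\la$ involves only positive powers of $T$. Put $d=\deg\bar\la$, and write $\la=\la'+\la''$, where $\la''$ collects the terms of degree greater than $d$. Accordingly $G=G'G''$.

The coefficients of $\la''$ vanish in $\Lambda_f$. Since $\pi_2V\to\pi_2W$ is onto and only coinvariants matter in (HW), we may take them in the kernel of this map. By lemma \ref{six} we may replace $a^-$ by $a^-\circ(G''_1)^{-1}$, and hence $\la$ by $\la'$.

Lemma \ref{glue} now gives $\deg\theta_f=d$ and $\rho(f)\leq|\Per(f)|+2d$. Theorem \ref{lower} gives the opposite inequality. Finally, if $f$ is gradient-like and $\theta_f=0$, the function constructed is strict, has no extra critical point, and has the critical values of $\Phi$. So it is a self-indexing energy function.\hfill$\diamond$

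\section{Examples}

\nd{\bf Proof of theorem \ref{real}:}
We keep the notation of section \ref{halves}. Since $\pi_2V\to H_2(M;\Z)$ is onto, there is an eye whose invariant $\la$ involves only positive powers and satisfies $\pm\bar\la=\theta$, the sign being that of proposition \ref{finger}. Let $H$ be its top. By lemma \ref{fib}, there is a diffeomorphism $g$ of $V$, pseudo-isotopic to the identity, with $a^+\circ g=a^-\circ H^{-1}$.

Glue $M\setminus\mathcal R$ to $M\setminus\mathcal A$ along $\wt V$ by a lift of $g$. The lift commutes with $f$ and preserves the two ends of $\wt V$. We obtain a closed manifold $M'$ with a diffeomorphism $f'$, whose non-wandering set consists of the periodic points of $f$. Perturb $g$ so that, in $V$, it makes the stable manifolds of the periodic points of $\mathcal A$ transversal to the unstable manifolds of those of $\mathcal R$. The other intersections of invariant manifolds are unchanged, so $f'$ is a Morse-Smale diffeomorphism.

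The mapping torus of $f'$ is $W$ cut along $V$ and reglued by $g$. As $g$ is pseudo-isotopic to the identity, it is diffeomorphic to $W$ by a map equal to the identity on $W^-$. Thus $W$ has two homotopic fibrations, with monodromies $f$ and $f'$. By lemma \ref{fib} they differ by a diffeomorphism homotopic to the identity. This identifies $M'$ with $M$ so that $f'$ is isotopic to $f$, compatibly with the maps from $\pi_2V$ to $\Lambda_{f'}=\Lambda_f$.

For $f'$, the fibration $a^-$ extends downwards and $a^+\circ g$ extends upwards. The latter is isotopic to $a^-\circ H^{-1}$. Lemma \ref{glue} gives $\theta_{f'}=\theta$.\hfill$\diamond$\medskip

\nd{\bf Proof of corollary \ref{ns}:}
Apply theorem \ref{real} to $x\mapsto x/2$, with $\theta=t^d\in t\Z_2[t]$, or $\theta=0$ if $d=0$. The new diffeomorphism preserves orientation, and its non-wandering set consists of one sink and one source. On the basin of the sink it is topologically conjugate to $x\mapsto x/2$, and the conjugacy extends to the one-point compactification. By theorem \ref{main}, its quasi-energy functions have $2+2d$ critical points.\hfill$\diamond$

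\end{document}
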